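# The Cuntz semigroup of continuous functions into a simple C\*-algebra of stable rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikuisis computed $\mathrm{Cu}(C_0(X,A))$ for simple, unital, $\mathcal Z$-stable ASH algebras $A$. We prove his formula for every separable, simple, non-elementary C\*-algebra of stable rank one, with no restriction on the dimension of $X$. We also prove a converse: for a unital, simple, stably finite algebra, the formula for $X=[0,1]$ already forces stable rank one. The comparison half of the formula is extended to non-simple coefficients and to $C(X)$-algebras.

## 1. Introduction

### The invariant

Let $A$ be stably finite, so that the Murray–von Neumann semigroup $V(A)$ is contained in the Cuntz semigroup $\mathrm{Cu}(A)$. Let $X$ be a locally compact Hausdorff space. A function $f\colon X\to \mathrm{Cu}(A)$ is *lower semicontinuous* (lsc) if $\{t: y\ll f(t)\}$ is open for every $y$. Call a compact set $K\subseteq X$ *$f$-flat* if $f|_K$ is locally constant with values in $V(A)$.

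Let $D(X,A)$ be the set of pairs $(f,\kappa)$ such that:

* $f\colon X\to\mathrm{Cu}(A)$ is lsc;
* $\kappa$ assigns to each $f$-flat set $K$ a class $\kappa_K\in V(C(K,A))$ with value $f(t)$ at each $t\in K$, compatibly with restriction.

Put $(f,\kappa)\le (g,\lambda)$ if $f\le g$ and $\kappa_K=\lambda_K$ for every $f$-flat $K$ on which $f=g$. Addition is componentwise.

For $a\in C_0(X,A\otimes\mathcal K)_+$, let $f_a(t)=[a(t)]$. On an $f_a$-flat set $K$, the element $a|_K$ is Cuntz equivalent to a projection [T, Proposition 3.3]. This defines
$$\Phi\colon \mathrm{Cu}(C_0(X,A))\to D(X,A),\qquad \Phi([a])=\big(f_a,([a|_K])_K\big).$$
By [T, Corollary 3.5], this is the invariant of [T, Theorem 1.1].

### Previous results

The strongest earlier computations that I know of are the following. All concern separable algebras.

* Tikuisis [T] proved that $\Phi$ is an isomorphism for all second countable $X$ when $A$ is simple, unital, $\mathcal Z$-stable and ASH.
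* Robert and Tikuisis [RT] proved it for $A=\mathbb C$ and $\dim X\le3$, and showed that it fails for $A=\mathbb C$ and $X=S^4$.
* Antoine, Dadarlat, Perera and Santiago [ADPS] treated all simple $A$ of stable rank one when $X$ is the circle.
* Antoine, Perera and Santiago [APS] treated $\dim X\le 1$ when $A$ has stable rank one and all its ideals have trivial $K_1$. Antoine, Bosa and Perera [ABP] extended this to continuous fields over one-dimensional spaces.

More recently, Seth and Vilalta [SV] proved that $C(X,A)$ is pure when $A$ is simple and pure. This gives strict comparison in all dimensions, but does not compute the semigroup.

### New results

**Theorem A.** *Let $A$ be a separable, simple, non-elementary C\*-algebra of stable rank one, and let $X$ be a second countable, locally compact Hausdorff space. Then $\Phi$ is an isomorphism of ordered semigroups.*

No unit, nuclearity, exactness, $\mathcal Z$-stability or strict comparison is assumed. The theorem covers all separable, unital, simple, stably finite algebras that are $\mathcal Z$-stable [R2] or pure [L]. It covers $C^*_r(\mathbb F_n)$ for $n\ge 2$ [DHR]. It also covers all infinite-dimensional simple unital diagonal AH algebras [EHT], including Villadsen algebras without strict comparison.

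Say that $\mathrm{Cu}(A)$ has *weak cancellation* if, for all $x,y\in \mathrm{Cu}(A)$, $c\in(A\otimes\mathcal K)_+$ and $\delta>0$,
$$x+[c]\le y+[(c-\delta)_+]\ \Longrightarrow\ x\le y.$$
Stable rank one implies weak cancellation [RW, Theorem 4.3]. The next theorem proves the converse for unital simple algebras, and shows that the hypothesis of Theorem A is optimal in the unital case.

**Theorem B.** *For a separable, unital, simple, stably finite, infinite-dimensional C\*-algebra $A$, the following are equivalent.*

1. *$\Phi$ is an order isomorphism for every second countable, locally compact Hausdorff $X$.*
2. *$\Phi$ is an order embedding for $X=[0,1]$.*
3. *$\mathrm{Cu}(A)$ has weak cancellation.*
4. *$A$ has stable rank one.*

Our comparison theorem needs neither simplicity nor local triviality. A C\*-algebra is *nowhere scattered* if no nonzero hereditary subalgebra has a finite-dimensional irreducible representation. This property passes to stabilizations, and for simple algebras it means non-elementary [TV].

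Let $a,b$ be positive elements of a $C(X)$-algebra. Call a quotient map $\pi$ onto $Q$ *critical for $(a,b)$* if $\pi(a)$ and $\pi(b)$ are both Cuntz equivalent to projections and have the same Cuntz class in every fibre of $Q$.

**Theorem C.** *Let $X$ be compact Hausdorff. Let $B$ be a $C(X)$-algebra whose fibres are nowhere scattered and have weakly cancellative Cuntz semigroups. Assume one of the following:*

* *(a) $\dim X<\infty$;*
* *(b) $B=C(X,A)$ for some C\*-algebra $A$;*
* *(c) $\mathrm{Cu}(B)$ is almost unperforated (for example, $B$ is $\mathcal Z$-stable).*

*Then $a,b\in(B\otimes\mathcal K)_+$ satisfy $a\precsim b$ if and only if $a(t)\precsim b(t)$ for all $t\in X$ and $\pi(a)\precsim\pi(b)$ for every quotient map $\pi$ that is critical for $(a,b)$.*

In this generality we determine the order only, not the range of the invariant. Section 7 gives the range for a class of non-simple algebras and classifies Hilbert modules for that class. It also identifies the classes $\kappa_K$ with $K_0$-classes, and proves that unital nowhere scattered algebras of stable rank one are $K$-stable.

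The main tool is Proposition 3.2, which builds an embedding of $a$ into $b$ one small piece at a time. It replaces the vector bundle and subhomogeneous arguments of [T]. Besides weak cancellation and standard facts, we use one substantial result: if $A$ has stable rank one, then $\mathrm{Cu}(A)$ has Riesz interpolation [APRT, Theorem 3.5].

## 2. Preliminaries

For a C\*-algebra $B$, let $\widetilde B$ be $B$ with a new unit adjoined. For $a,b\in B_+$, put $\mathrm{her}(a)=\overline{aBa}$ and
$$M(a,b)=\overline{bBa}=\{x\in B: x^*x\in\mathrm{her}(a),\ xx^*\in\mathrm{her}(b)\}.$$
Let $\theta_\delta$ be the function that is $0$ on $[0,\delta]$, is $1$ on $[2\delta,\infty)$, and is linear in between.

We use the basic properties of the functor $\mathrm{Cu}$ from [CEI], and the following standard facts (see [R1, KR]).

* **(F1)** If $\|a-b\|<\varepsilon$ and $\delta\ge0$, then $(a-\varepsilon-\delta)_+\precsim(b-\delta)_+$. Also $(x^*x-\delta)_+\sim(xx^*-\delta)_+$. Moreover $[a+b]\le[a]+[b]$, with equality if $ab=0$.
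* **(F2)** $a\precsim b$ if and only if $(a-\varepsilon)_+\precsim b$ for all $\varepsilon>0$. In that case, for each $\varepsilon>0$ there is $x\in M(a,b)$ with $x^*x=(a-\varepsilon)_+$.
* **(F3)** A quotient map $\pi$ sends $M(a,b)$ onto $M(\pi(a),\pi(b))$, and $\overline{bB}$ onto $\overline{\pi(b)\pi(B)}$.
* **(F4)** Suppose $S\subseteq B_+$ is closed under $s\mapsto d^*sd$ for $d\in B$. Then every positive element of the closed ideal generated by $S$ is a limit of finite sums of elements of $S$.

Now let $B$ be a $C(X)$-algebra, with $X$ compact Hausdorff. Write $b(t)$ for the image of $b$ in the fibre $B(t)$. The function $t\mapsto\|b(t)\|$ is upper semicontinuous, with maximum $\|b\|$. For $u,v\in\mathrm{Cu}(B)$, write $u\le_Xv$ if the inequality holds in every fibre.

* **(F5)** If $a(t)\precsim b(t)$ and $\varepsilon>0$, there is $x\in M(a,b)$ with $\|(x^*x-a)(s)\|<\varepsilon$ for all $s$ near $t$. If $[a]\le_X[b]$ and $\varepsilon>0$, there is $\delta>0$ with $[(a-\varepsilon)_+]\le_X[(b-\delta)_+]$.

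The first assertion follows from (F2), (F3) and upper semicontinuity. For the second, note that $x$ may be taken in $M(a,(b-\delta)_+)$ for some $\delta>0$, and use (F1) and compactness.

Call $B$ *admissible* if it is a stable $C(X)$-algebra whose fibres are nowhere scattered and have weakly cancellative Cuntz semigroups. Such a $B$ is itself nowhere scattered, since each irreducible representation of a hereditary subalgebra factors through a fibre.

The first lemma combines weak cancellation with the almost-complement construction of [RW].

**Lemma 2.1.** *Let $B$ be admissible, $b\in B_+$, $c\in\mathrm{her}(b)_+$ and $\delta>0$. There is $r\in\mathrm{her}(b)_+$, orthogonal to $(c-\delta)_+$, such that for every $y\in\mathrm{Cu}(B)$,*
$$y+[c]\le_X[b]\ \Longrightarrow\ y\le_X[r].$$

*Proof.* Let $k=(\delta-c)_+\in\widetilde B$ and $r=kbk$. Then $r\in\mathrm{her}(b)$ and $r(c-\delta)_+=0$. Since $k^2+(c-\delta/2)_+$ is invertible,
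$$[b]=\big[b^{1/2}\big(k^2+(c-\delta/2)_+\big)b^{1/2}\big]\le[r]+[(c-\delta/2)_+].$$
Now apply weak cancellation in each fibre. ∎

**Lemma 2.2.** *Let $B$ be nowhere scattered, $g\in B_+$ and $N\ge1$. Then $g$ is a limit of finite sums of elements $s\in\mathrm{her}(g)_+$ with $N[s]\le[g]$.*

*Proof.* Let $S$ be the set of such $s$. By (F4), it suffices to show that $S$ generates $\mathrm{her}(g)$ as an ideal.

Otherwise some irreducible representation $\rho$ of $\mathrm{her}(g)$ vanishes on $S$. This representation is infinite-dimensional. Glimm's lemma (Kadison transitivity together with projectivity of the cone over $M_N$) gives a homomorphism $\varphi\colon C_0((0,1])\otimes M_N\to\mathrm{her}(g)$ with $\rho\circ\varphi\ne0$. Then $\varphi(\mathrm{id}\otimes e_{11})$ lies in $S$ and is not killed by $\rho$, a contradiction. ∎

## 3. The perturbation theorem

Throughout this section $B$ is admissible. Consider the property

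$$(P_N)\qquad\qquad N[g]\le_X[b]\ \Longrightarrow\ g\precsim b\qquad\text{for all }g,b\in B_+.$$

We first prove it with $N$ depending on $\dim X$, and then remove that dependence.

**Lemma 3.1.** *If $\dim X\le n-1$, then $B$ has $(P_{n^2})$.*

*Proof.* Fix $g\in B_+$ and $\varepsilon>0$.

*Claim.* If $m\ge0$ and $(m+n)[g]\le_X[b]$, there are orthogonal $e,r\in\mathrm{her}(b)_+$ with $[(g-\varepsilon)_+]\le_X[e]$ and $m[g]\le_X[r]$.

By (F5), there are a finite open cover $(U_i)$ and elements $z_i\in M(g,b)$ with $\|(z_i^*z_i-g)(t)\|<\varepsilon/2$ on $U_i$. After refining, each point lies in at most $n$ of the $U_i$. Take a subordinate partition of unity $(\varphi_i)$ and put $c=\sum_i\varphi_iz_iz_i^*\in\mathrm{her}(b)$. Then
$$[(g-\varepsilon/2)_+]\le_X[c]\le_Xn[g].$$
By (F5), choose $\delta>0$ with $[(g-\varepsilon)_+]\le_X[(c-\delta)_+]$. Take $e=(c-\delta)_+$, and take $r$ from Lemma 2.1. Since $m[g]+[c]\le_X[b]$, the claim follows.

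Now suppose $n^2[g]\le_X[b]$. Apply the claim $n$ times, each time replacing $b$ by $r$. This gives pairwise orthogonal $e_1,\dots,e_n\in\mathrm{her}(b)_+$ with $[(g-\varepsilon)_+]\le_X[e_j]$ for each $j$.

We finish with the usual colouring argument (cf. [SV, Section 3]). Every open cover of $X$ has a finite open refinement that can be coloured with $n$ colours so that distinct sets of the same colour are disjoint. By (F5), there are therefore such a cover $(W_i)$, with colours $j(i)$, and elements $w_i\in\overline{e_{j(i)}B}$ with
$$\|(w_i^*w_i-(g-\varepsilon)_+)(t)\|<\varepsilon\qquad(t\in W_i).$$
Let $(\psi_i)$ be a subordinate partition of unity and put $w=\sum_i\psi_i^{1/2}w_i$. All cross terms in $w^*w$ vanish, so $\|w^*w-g\|<2\varepsilon$. Since $ww^*\in\mathrm{her}(b)$, we get $(g-2\varepsilon)_+\precsim b$. ∎

For $a,b\in B_+$, let $J(a,b)$ be the closed ideal generated by
$$G(a,b)=\{g\in B_+:[a]+[g]\le_X[b]\}.$$

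**Proposition 3.2.** *Suppose $B$ has $(P_N)$ for some $N$. Let $a,b\in B_+$, $\varepsilon>0$ and $h=(\varepsilon-a)_+\in\widetilde B$. Let $x\in M(a,b)$ be such that $x^*x+h$ is invertible modulo $J(a,b)$. Then $x$ is a norm limit of elements $y\in M(a,b)$ for which $y^*y+h$ is invertible in $\widetilde B$.*

*Proof.* **Step 1.** We find $g_1,\dots,g_m\in\mathrm{her}(a)_+$ such that
$$[a]+N[g_i]\le_X[b]\ \text{ for all } i,\qquad x^*x+h+g_1+\dots+g_m\ \text{ is invertible}.\tag{1}$$

For small $\gamma>0$, the element $j=(\gamma-x^*x-h)_+$ lies in $J(a,b)$, and $x^*x+h+j\ge\gamma$. By (F4), there are finitely many $g_i\in G(a,b)$ such that $x^*x+h+\sum g_i$ is invertible.

Let $k=\theta_{\varepsilon/4}(a)$. Then $(1-k)^2\le(2/\varepsilon)h$, so
$$g_i\le2kg_ik+2(1-k)g_i(1-k)\le2kg_ik+(4\|g_i\|/\varepsilon)\,h.$$
We may therefore replace $g_i$ by $kg_ik\in G(a,b)\cap\mathrm{her}(a)$ without losing invertibility. Finally, approximate each $g_i$ by a finite sum as in Lemma 2.2, and take the summands as the new $g_i$. This gives (1).

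**Step 2.** We show that if $x\in M(a,b)$ satisfies (1) with $m\ge1$, then there is $y\in M(a,b)$, arbitrarily close to $x$, that satisfies (1) with $g_m$ omitted. Doing this $m$ times proves the proposition.

Let $c=xx^*$, so that $c\in\mathrm{her}(b)$ and $[c]\le[a]$. For small $\delta>0$, the element $x'=\theta_\delta(c)x\in M(a,b)$ is as close to $x$ as we wish, and
$$T=x'^*x'+h+\sum_{i<m}g_i+(g_m-\delta)_+$$
is invertible. Let $r$ be given by Lemma 2.1 for $b$, $c$ and $\delta$. Then $rx'=0$.

Since $N[g_m]+[c]\le_X[b]$, we have $N[g_m]\le_X[r]$. Hence $g_m\precsim r$ by $(P_N)$. Choose $z\in M(g_m,r)\subseteq M(a,b)$ with $z^*z=(g_m-\delta)_+$. Then $z^*x'=0$. For $0<\lambda\le1$, the element $y=x'+\lambda z$ therefore satisfies
$$y^*y+h+\sum_{i<m}g_i=x'^*x'+\lambda^2(g_m-\delta)_++h+\sum_{i<m}g_i\ \ge\ \lambda^2T .$$
So the left side is invertible. Taking $\lambda$ small completes the step. ∎

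We will use the following observation. If $y^*y+(\varepsilon-a)_+\ge\gamma>0$, and $k$ is a positive continuous function of $a$ that vanishes on $[0,\varepsilon]$, then
$$ky^*yk\ge\gamma k^2.\tag{2}$$

**Corollary 3.3.** *Suppose $B$ has $(P_N)$ for some $N$. If $a\precsim b$ modulo $J(a,b)$, then $a\precsim b$. In particular, $B$ has $(P_2)$.*

*Proof.* Let $\varepsilon>0$ and $h=(\varepsilon-a)_+$. By (F2) and (F3), there is $x\in M(a,b)$ such that $x^*x-a$ has norm less than $\varepsilon$ modulo $J(a,b)$. Since $a+h\ge\varepsilon$, Proposition 3.2 applies. It gives $y\in M(a,b)$ with $y^*y+h$ invertible. By (2), $(a-\varepsilon)_+\precsim y^*y\precsim b$.

If $2[a]\le_X[b]$, then $a\in J(a,b)$, so the first assertion gives $a\precsim b$. ∎

**Proposition 3.4.** *In each of the cases (a), (b), (c) of Theorem C, the admissible algebra $B$ has $(P_2)$.*

*Proof.* Case (a) follows from Lemma 3.1 and Corollary 3.3. For the other cases, let $2[g]\le_X[b]$ and $\varepsilon>0$.

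**Case (b).** By (F5), there is $\delta\in(0,\varepsilon)$ with $2[(g-\varepsilon)_+]\le_X[(b-2\delta)_+]$. Choose positive $g',b'$ in the algebraic tensor product $C(X)\odot A$ with $\|g-g'\|<\delta$ and $\|b-b'\|<\delta$. Both factor through a continuous surjection $X\to Y$, where $Y$ is a compact subset of a Euclidean space. By (F1) and surjectivity,
$$2[(g'-\varepsilon-\delta)_+]\le_Y[(b'-\delta)_+].$$
Applying case (a) to $C(Y,A)$, and then (F1), we obtain
$$(g-3\varepsilon)_+\precsim(g'-\varepsilon-\delta)_+\precsim(b'-\delta)_+\precsim b.$$

**Case (c).** For a cozero set $U=\{\varphi>0\}$ with $\varphi\in C(X)_+$, and a class $w=[c]$, put $w_U=[\varphi c]$. This is additive and monotone in $w$. It is monotone and subadditive in $U$, and additive over disjoint sets.

Let $u=2[(g-\varepsilon)_+]$ and $v=[b]$. Call a cozero set $U$ *good* if, for every $\rho>1$, there are positive integers $m,n$ with $n\le\rho m$ and $mu_U\le nv_U$. For finitely many good sets, the same $m,n$ can be used, by passing to multiples. Cozero subsets of good sets are good, and so are finite disjoint unions of good sets.

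By (F5) and (F1), each point has a closed neighbourhood $Y$ such that $u\le v$ in the quotient $B/C_0(X\setminus Y)B$. Cozero sets contained in $Y$ are then good. So each point has a good neighbourhood.

We show that the union $W$ of two good sets $U=\{\varphi>0\}$ and $V=\{\psi>0\}$ is good. Put $\tau=\varphi/(\varphi+\psi)$ on $W$. Choose disjoint open intervals $I_1,\dots,I_\ell\subseteq(0,1)$ and points $s_j\in I_j$. The set $W_j=\{\tau\ne s_j\}$ is good, being the disjoint union of a cozero subset of $U$ and one of $V$. The sets $T_j=\tau^{-1}(I_j)$ are disjoint, and their union $T\subseteq U$ is good. Since $W=W_j\cup T_j$ for each $j$,
$$\ell m\,u_W\le\sum_{j=1}^\ell m\,u_{W_j}+m\,u_T\le(\ell+1)n\,v_W$$
for suitable $n\le\rho m$. As $\ell$ and $\rho$ are arbitrary, $W$ is good.

By compactness, $X$ is good. Thus $2m[(g-\varepsilon)_+]\le n[b]$ for some $n<2m$. Almost unperforation gives $(g-\varepsilon)_+\precsim b$. ∎

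## 4. Proof of Theorem C

Replace $B$ by $B\otimes\mathcal K$. Then $B$ is admissible and has $(P_2)$.

**Lemma 4.1.** *Let $[a]\le_X[b]$, $\varepsilon>0$ and $J=J((a-\varepsilon)_+,b)$. Then the quotient map $\pi\colon B\to Q=B/J$ is critical for $(a,b)$.*

*Proof.* The element $g=a(\varepsilon-a)_+$ satisfies $[(a-\varepsilon)_+]+[g]\le[a]\le_X[b]$, so $g\in J$. Hence the spectrum of $\pi(a)$ misses $(0,\varepsilon)$, and $\pi(a)$ is Cuntz equivalent to a projection.

Choose a finite open cover $(U_i)$, a subordinate partition of unity $(\varphi_i)$, and $z_i\in M(a,b)$ with $\|(z_i^*z_i-a)(t)\|<\varepsilon/2$ on $U_i$. Put
$$c_i=z_iz_i^*,\qquad e_i=\theta_{\varepsilon/4}(c_i),\qquad r_i=(1-e_i)b(1-e_i).$$
These elements lie in $\mathrm{her}(b)$, and $r_i$ is orthogonal to $(c_i-\varepsilon/2)_+$. By (F1), $(a(t)-\varepsilon)_+\precsim(c_i(t)-\varepsilon/2)_+$ for $t\in U_i$. Therefore
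$$[(a-\varepsilon)_+]+[\varphi_ir_i]\le_X[b].$$
So $\varphi_ir_i\in J$, and consequently $\varphi_i(1-e_i)b\in J$.

Summing over $i$, the element $e=\sum\varphi_ie_i\in\mathrm{her}(b)$ satisfies $\pi(e)\pi(b)=\pi(b)$. Thus $\pi(e)$ is a unit for $\mathrm{her}(\pi(b))$. It is therefore a projection Cuntz equivalent to $\pi(b)$.

Finally, given $t$, choose $i$ with $\varphi_i(t)>0$. In $Q(t)$ we have $e_ib=b$, so $b\precsim e_i\precsim c_i\precsim a$ there. The reverse comparison holds because $Q(t)$ is a quotient of $B(t)$. ∎

*Proof of Theorem C.* Necessity is clear. For sufficiency, let $\varepsilon>0$. By Lemma 4.1 and the hypothesis, $(a-\varepsilon)_+\precsim b$ modulo $J((a-\varepsilon)_+,b)$. Corollary 3.3 gives $(a-\varepsilon)_+\precsim b$. ∎

When the critical quotients carry no information, the conclusion holds without cutting down.

**Proposition 4.2.** *Let $B$ be as above. Suppose that $[a]\le_X[b]$, and that $\pi(a)=0$ for every $\pi$ critical for $(a,b)$. Then*
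$$\{x\in M(a,b):\mathrm{her}(x^*x)=\mathrm{her}(a)\}$$
*contains a dense $G_\delta$ subset of $M(a,b)$. In particular, $a=w^*w$ for some $w\in M(a,b)$.*

*Proof.* The sets $O_n=\{x\in M(a,b):\mathrm{dist}(a,Bx)<1/n\}$ are open. We show that they are dense.

Let $x\in M(a,b)$ and $0<\eta<1/(2n)$. Put $a'=(a-\eta)_+$ and $k=\theta_\eta(a')$. Then $xk\in M(a',b)$, and $xk^2\to x$ as $\eta\to0$.

By Lemma 4.1, $a'\in J(a',b)$. So $(\eta-a')_+$ is invertible modulo this ideal. Proposition 3.2 gives $y\in M(a',b)$, arbitrarily close to $xk$, with $y^*y+(\eta-a')_+$ invertible. By (2), the closed left ideal $\overline{Byk}$ contains $k$, and hence contains $(a-2\eta)_+$. So $yk\in O_n$, and $yk$ is close to $xk^2$. This proves density.

By Baire's theorem, $\bigcap O_n$ is a dense $G_\delta$. Any $x$ in it has $a\in\overline{Bx}$, so $\mathrm{her}(x^*x)=\mathrm{her}(a)$. If $x=v|x|$ is the polar decomposition in $B^{**}$, take $w=va^{1/2}$. ∎

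## 5. Proof of Theorem A

Replace $A$ by $A\otimes\mathcal K$. We first record some standard consequences of weak cancellation.

If $[c]\le[(c-\delta)_+]$, then the spectrum of $c$ misses $(0,\delta)$. Indeed, for $0<\delta'<\delta$,
$$[c(\delta'-c)_+]+[(c-\delta')_+]\le[c]\le[(c-\delta)_+],$$
which forces $c(\delta'-c)_+=0$. Hence the following are equivalent: $[c]$ is compact; $0$ is not an accumulation point of $\mathrm{sp}(c)$; $[c]\in V(A)$.

In particular, a sum is compact only if both summands are. Compact elements cancel from inequalities. If $v\le y$ with $v$ compact, then $y=v+w$ for some $w$.

Suppose $K$ is $f_a$-flat and $t\in K$. For small $\delta$, and for $s\in K$ near $t$,
$$[a(s)]=[a(t)]=[(a(t)-2\delta)_+]\le[(a(s)-\delta)_+].$$
Using compactness, we conclude that a compact set $K$ is $f_a$-flat if and only if $0$ is not an accumulation point of $\mathrm{sp}(a|_K)$.

We may assume that $X$ is compact and metrizable. To see this, pass to the one-point compactification and extend $f$ and $\kappa$ by zero at infinity. This is possible because the zero set of $f$ is clopen in each flat set. An element $a$ with $f_a(\infty)=0$ lies in $C_0(X,A)$, and Cuntz comparison in an ideal agrees with that in the ambient algebra.

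### The map $\Phi$ is an order embedding

Suppose $a\precsim b$, and $f_a=f_b$ on a flat set $K$. The support projection of $a|_K$ is equivalent to a subprojection of that of $b|_K$. By finiteness at each point, this subprojection is the whole support projection. So $\Phi([a])\le\Phi([b])$.

Conversely, suppose $\Phi([a])\le\Phi([b])$. Since $A$ is simple, every quotient map of $C(X,A)$ is restriction to a closed set $K$. If it is critical, then $K$ is flat and $f_a=f_b$ on $K$, so $[a|_K]=[b|_K]$. Theorem C(b) gives $a\precsim b$.

### Realizing the function $f$

The use of step functions and Riesz interpolation here follows [T, Section 5].

**Lemma 5.1.** *Let $X=Y\cup W$ with $Y,W$ closed, and let $c\in C(Y,A)_+$ and $d\in C(W,A)_+$. Suppose that at each $t\in Y\cap W$ we have $[c(t)]\le[d(t)]$, and that these are not the same nonzero compact class. Then there is $a\in C(X,A)_+$ with $a|_Y\sim c$, and with $a|_K\sim d|_K$ for all compact $K\subseteq X\setminus Y$.*

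*Proof.* Apply Proposition 4.2 over $Y\cap W$, and lift using (F3). This gives $x\in\overline{d\,C(W,A)}$ with $x^*x=c$ on $Y\cap W$.

Let $\varphi\in C(X)_+$ have zero set $Y$, and consider the row $w=(x,\ \varphi d^{1/2})$ over $W$. On $Y\cap W$ we have $w^*w=c\oplus0$. Define $a$ to be $c\oplus 0$ on $Y$ and $w^*w$ on $W$, identifying $M_2(A)$ with $A$ by stability. On a compact subset of $X\setminus Y$, we have $a\sim ww^*=xx^*+\varphi^2d\sim d$. ∎

Since $A$ is separable, $\mathrm{Cu}(A)$ is countably based. So every nonempty upward directed subset has a supremum, which is the supremum of an increasing sequence in that subset.

**Lemma 5.2.** *Every lsc function $f\colon X\to\mathrm{Cu}(A)$ equals $f_b$ for some $b\in C(X,A)_+$.*

*Proof.* First suppose $f$ has finite range. We show, by induction on the number of values, that $f=f_b$ for some $b$ with the following extra property: on every compact set where $f$ is constant, $b$ is Cuntz equivalent to a constant function. The case of one value is clear.

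Let $y$ be a maximal value of $f$. Choose $y'\ll y$ that lies below no other value. Then $U=f^{-1}(y)=\{t:y'\ll f(t)\}$ is open. For $t\in\overline U\setminus U$, lower semicontinuity gives $f(t)\le y$, and $f(t)\ne y$. Apply Lemma 5.1 with $Y=X\setminus U$ and $W=\overline U$. Take $c$ from the induction hypothesis, and take $d$ constant of class $y$. This completes the induction.

Now let $f$ be arbitrary. For nonempty compact $K$, put
$$L(K)=\{y:y\ll f(t)\text{ for all }t\in K\}.$$
This set is upward directed. Indeed, let $y_1,y_2\in L(K)$. For each $t\in K$, choose $z_t$ with $y_1,y_2\le z_t\ll f(t)$. Finitely many of the open sets $\{s:z_t\ll f(s)\}$ cover $K$. Riesz interpolation gives an element above $y_1,y_2$ and below these finitely many $z_t$. It lies in $L(K)$.

Let $(U_i)$ be a countable basis of $X$. Define
$$K_n(t)=\bigcap\{\overline{U_i}:i\le n,\ t\in U_i\},\qquad f_n(t)=\sup L(K_n(t)),$$
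where the empty intersection is $X$. Each $f_n$ has finite range. It is lsc, because $K_n(s)\subseteq K_n(t)$ for $s$ near $t$. Clearly $f_n\le f_{n+1}\le f$. If $y\ll f(t)$, then $y\in L(\overline{U_i})$ for some $U_i$ containing $t$. Hence $\sup f_n=f$.

Realize $f_n$ by $b_n$ as in the first part. The extra property gives $\Phi([b_n])\le\Phi([b_{n+1}])$, so $[b_n]\le[b_{n+1}]$. Take $[b]=\sup[b_n]$. ∎

### Realizing the classes $\kappa$

We need predecessors of compact elements. These are due to Engbers (see [APT, Section 5.4]); we include a proof.

**Lemma 5.3.** *For each nonzero compact $v\in\mathrm{Cu}(A)$, the set $\{y:y<v\}$ has a largest element $\sigma(v)$, and this element is not compact. Put $\sigma(y)=y$ if $y$ is zero or not compact. Then:*

1. *$v+\sigma(y)=\sigma(v+y)$ whenever $v$ is compact and $y\neq0$;*
2. *$\sigma\circ f$ is lsc whenever $f$ is.*

*Proof.* Let $v=[p]$ with $p$ a nonzero projection, and put
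$$L=\{y:y+g\le v\text{ for some }g\ne0\}.$$
Suppose $y_i+g_i\le v$ with $g_i\ne0$, for $i=1,2$. By simplicity, there is a nonzero $c\in(pAp)_+$ with $[c]\le g_1,g_2$. Apply Lemma 2.1 over a point, with $b=p$ and $\delta<\|c\|$. It gives $[r]\in L$ with $y_1,y_2\le[r]$. So $L$ is directed. Put $\sigma(v)=\sup L$.

Since $v$ is compact and $v\notin L$, we have $\sigma(v)<v$. If $y<v$ is compact, then $y\in L$. If $y=[e]<v$ is not compact, then $[(e-\delta)_+]\in L$ for all $\delta>0$. In both cases $y\le\sigma(v)$.

Suppose $\sigma(v)$ were compact. Then $v=\sigma(v)+w$ with $w\ne0$. Lemma 2.2 gives $g\ne0$ with $2g\le w$. Thus $\sigma(v)+g\in L$, so $\sigma(v)+g\le\sigma(v)$. This contradicts cancellation.

(1) This is clear if $y$ is not compact, so let $y\ne0$ be compact. Then $v+\sigma(y)$ is non-compact and lies below $v+y$, so it is at most $\sigma(v+y)$. Conversely, $v<v+y$ gives $\sigma(v+y)=v+w$ for some $w$. Cancellation gives $w<y$, so $w\le\sigma(y)$.

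(2) Let $0\ne z\ll\sigma(f(t))$. Since $\sigma(f(t))$ is not compact, there are $z',z''$ with $z\ll z'<z''\ll\sigma(f(t))$. For $s$ near $t$ we have $z'<z''\le f(s)$. Hence $z\ll z'\le\sigma(f(s))$. ∎

Let $(f,\kappa)\in D(X,A)$, and choose $b$ with $f_b=f$. Put $\varepsilon_n=2^{-n}$ and
$$Z_n=\{t:\mathrm{sp}(b(t))\cap(0,\varepsilon_n)=\varnothing\}.$$
These sets are closed, increasing and $f$-flat. Every $f$-flat set is contained in one of them.

*Claim.* For each $n$ there are a set $E_n$ with $Z_n\subseteq E_n\subseteq Z_{n+1}$, and an element $a_n\in C(X,A)_+$, such that
$$[a_n|_K]=\kappa_K\ \text{ for compact }K\subseteq E_n,\qquad[a_n(t)]=\sigma(f(t))\ \text{ for }t\notin E_n.\tag{3}$$

Represent $\kappa_{Z_{n+1}}$ by a projection $q$, and extend $q$ to a projection-valued function on a neighbourhood of $Z_{n+1}$. Choose an open set $O\supseteq Z_n$ whose closure $W$ lies in that neighbourhood, and such that for all $t\in W$:

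* $\varepsilon_{n+1}\notin\mathrm{sp}(b(t))$;
* the projection $p(t)=\chi_{(\varepsilon_{n+1},\infty)}(b(t))$ is equivalent to $q(t)$.

This is possible because the conditions are open and hold on $Z_n$.

Put $b_0=b(1-p)\in C(W,A)_+$. For $t\in W$, we have $f(t)=[q(t)]+[b_0(t)]$, and $b_0(t)=0$ exactly when $t\in Z_{n+1}$. By Lemmas 5.2 and 5.3(2), there are $d_0\in C(W,A)_+$ and $c\in C(X\setminus O,A)_+$ with
$$[d_0(t)]=\sigma([b_0(t)]),\qquad[c(t)]=\sigma(f(t)).$$

Let $d=q\oplus d_0$. On $W\cap Z_{n+1}$ we have $d=q\oplus0$. On the rest of $W$, Lemma 5.3(1) gives $[d(t)]=\sigma(f(t))$. Thus $[c(t)]\le[d(t)]$ on $W\setminus O$, and $[c(t)]$ is never a nonzero compact class. Lemma 5.1, with $Y=X\setminus O$, gives $a_n$ satisfying (3) for $E_n=O\cap Z_{n+1}$. This proves the claim.

By (3), $f_{a_n}\le f_{a_{n+1}}$, and $f_{a_n}$ takes nonzero compact values only on $E_n\subseteq E_{n+1}$. Hence $\Phi([a_n])\le\Phi([a_{n+1}])$, and the sequence $([a_n])$ increases. Let $[a]$ be its supremum.

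For each $t$, eventually $[a_n(t)]=f(t)$. For each $f$-flat $K$, eventually $[a_n|_K]=\kappa_K$. Restriction preserves suprema, so $\Phi([a])=(f,\kappa)$. Thus $\Phi$ is an order isomorphism.

Finally, the spectral description of flat sets shows that $K$ is flat for $f_a+f_b=f_{a\oplus b}$ exactly when it is flat for both $f_a$ and $f_b$. So componentwise addition on $D(X,A)$ is well defined, and $\Phi$ preserves it. This proves Theorem A. ∎

## 6. Proof of Theorem B

The implication (4)⇒(1) is Theorem A, and (1)⇒(2) is trivial.

**(2)⇒(3).** We first show that $[1]+[c]\le[1]+[d]$ implies $[c]\le[d]$.

We may assume that $d$ is orthogonal to a projection $p_0\sim1$ in $A\otimes\mathcal K$. Put $e=p_0+d$ and $H=\mathrm{her}(e)$, and fix $\varepsilon\in(0,1)$. By (F2), $H$ contains a projection $p_1\sim1$ and a positive element $c'\sim(c-\varepsilon)_+$ orthogonal to $p_1$. It suffices to show that $c'\precsim d$.

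If $d=0$, finiteness gives $p_1=p_0$, and so $c'=0$. Otherwise, stable finiteness gives $[e]>[1]$. In that case define
$$a(t)=p_0,\qquad b(t)=(1-t)p_0+tp_1+t(1-t)e\qquad(0\le t\le1).$$
Then $[b(t)]$ equals $[1]$ at the two endpoints and $[e]$ elsewhere. So $\Phi([a])\le\Phi([b])$, and (2) gives $a\precsim b$.

Hence there is a continuous path of projections $p(t)\in\mathrm{her}(b(t))\subseteq H$, each equivalent to $1$. Finiteness forces $p(0)=p_0$ and $p(1)=p_1$. So $up_1u^*=p_0$ for some unitary $u\in\widetilde H$. Then
$$uc'u^*\in(1-p_0)H(1-p_0)=\mathrm{her}(d),$$
and $c'\precsim d$ as required.

Weak cancellation now follows by the argument of [RW, Theorem 4.3]. Suppose $x+[c]\le y+[(c-\delta)_+]$. Using (F1) and decreasing $\delta$, we may assume that $c\in M_n(A)$. Put $h=(\delta1_n-c)_+$. Then $c+h$ is invertible in $M_n(A)$, and $h$ is orthogonal to $(c-\delta)_+$. Therefore
$$x+n[1]\le x+[c]+[h]\le y+[(c-\delta)_+]+[h]\le y+n[1].$$
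Cancelling $[1]$ repeatedly gives $x\le y$.

**(3)⇒(4).** Let $y\in A$ be non-invertible. Since $A$ is finite, $e=y^*y$ is not invertible. Fix $\eta\in(0,1)$, and define elements of $A$ by
$$a=(e-\eta)_+,\quad g=(\eta-e)_+,\quad h=(\eta-a)_+,\quad u=\theta_\eta(e),\quad k=\theta_{2\eta}(e).$$
They satisfy
$$g\ne0,\quad[a]+[g]\le[1],\quad u\in\mathrm{her}(a),\quad uk=k,\quad hk=0,\quad\|y-yk\|\le2\sqrt\eta.$$

Regard these as constant functions in $B=C([0,1],A\otimes\mathcal K)$. By (3), $B$ is admissible, and it has $(P_2)$ by Proposition 3.4. Since $g$ is full, $J(a,1_A)=B$. Apply Proposition 3.2, with $\varepsilon=\eta$, to the element $x\in M(a,1_A)$ given by
$$x(t)=(1-t)u+t\,yu.$$
We obtain $z\in C([0,1],A)$ with $\|z-x\|<\eta$ such that $z^*z+h$ is invertible in $C([0,1],A)$.

Put $l=(z^*z+h)^{-1}z^*$. Since $hk=0$, we have $l(t)z(t)k=k$. Therefore
$$z(s)k=\big(1+(z(s)-z(t))\,l(t)\big)\,z(t)k .$$
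The first factor on the right is invertible whenever $|s-t|$ is small enough, uniformly in $t$. Subdividing $[0,1]$, we find an invertible $w\in A$ with
$$z(1)k=w\,z(0)k=w\,(1+z(0)-u)\,k.$$
Here $1+z(0)-u$ is invertible, because $\|z(0)-u\|<1$. The positive element $k$ is a limit of invertible elements, so $z(1)k$ is too. Finally, $\|y-z(1)k\|\le2\sqrt\eta+\eta$. As $\eta$ was arbitrary, $A$ has stable rank one. ∎

The proof of (3)⇒(4) does not use separability.

## 7. Further consequences

First, the projection data in Theorem A are purely $K$-theoretic. Thus $\mathrm{Cu}(C_0(X,A))$ is described by $\mathrm{Cu}(A)$ and the groups $K_0(C(K,A))$ with their restriction maps.

**Corollary 7.1.** *Let $A$ be as in Theorem A, let $K$ be compact Hausdorff, and let $0\ne v\in V(A)$. The map $V(C(K,A))\to K_0(C(K,A))$ restricts to a bijection between the classes on each side that have value $v$ at every point.*

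*Proof.* A constant projection of class $v$ is full in $B=C(K,A\otimes\mathcal K)$. So $K_0(B)$ is the Grothendieck group of $V(B)$.

Suppose $[e]-[r]$ has value $v$ everywhere. Cancellation in $V(A)$ gives $[r(t)]+v=[e(t)]$ for all $t$, so $J(r,e)=B$. By Corollary 3.3, $r$ is equivalent to a subprojection of $e$. Its complement in $e$ represents $[e]-[r]$ and has value $v$ everywhere. This proves surjectivity.

Now let $p,q$ have value $v$ everywhere, and suppose $p\oplus r\sim q\oplus r\sim e$. Choose $x_0,x_1\in eBr$ with
$$x_i^*x_i=r,\qquad e-x_0x_0^*\sim p,\qquad e-x_1x_1^*\sim q.$$
Apply Proposition 3.2 over $K\times[0,1]$ to the straight path from $x_0$ to $x_1$, with $a=r$, $b=e$ and $\varepsilon=1/2$. Again $J(r,e)$ is the whole algebra. It follows that $x_0$ and $x_1$ lie in the same path component of the open set
$$\{x\in eBr:x^*x\text{ is invertible in }rBr\}.$$
The projections $x(x^*x)^{-1}x^*$ then give a homotopy in $eBe$ from $x_0x_0^*$ to $x_1x_1^*$. So $p\sim q$. ∎

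Second, we get a complete computation for a class of algebras that need not be simple.

**Corollary 7.2.** *Let $A$ be separable and of stable rank one, and suppose that no quotient of $A\otimes\mathcal K$ contains a nonzero projection. Let $X$ be second countable, locally compact and Hausdorff. Then $[a]\mapsto f_a$ is an isomorphism*
$$\mathrm{Cu}(C_0(X,A))\cong\mathrm{Lsc}(X,\mathrm{Cu}(A)).$$
*Moreover, countably generated Hilbert $C_0(X,A)$-modules are classified up to isomorphism by these functions.*

*Proof.* As before, assume that $A$ is stable and $X$ is compact, and put $B=C(X,A)$. The algebra $A$ is nowhere scattered, since otherwise the image of some irreducible representation would contain a nonzero finite-rank projection. No quotient of $B$ contains a nonzero projection, because its fibres are quotients of $A$. Thus $a$ and $b$ vanish in every quotient that is critical for $(a,b)$.

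Theorem C now shows that $[a]\mapsto f_a$ is an order embedding. Also, Proposition 4.2 applies whenever $f_a\le f_b$. These are the only facts for which the proofs of Lemmas 5.1 and 5.2 use simplicity. So those proofs give surjectivity.

If $f_a=f_b$, apply Proposition 4.2 to $(a,b)$ and, after taking adjoints, to $(b,a)$. The two dense $G_\delta$ subsets of $M(a,b)$ intersect. So there is $x$ with $\mathrm{her}(x^*x)=\mathrm{her}(a)$ and $\mathrm{her}(xx^*)=\mathrm{her}(b)$. Its polar decomposition gives $\overline{aB}\cong\overline{bB}$. By Kasparov's stabilization theorem, every countably generated Hilbert $B$-module has this form. ∎

Finally, we obtain $K$-stability. This was known for, among other classes, $\mathcal Z$-stable algebras [J, H] and simple non-elementary algebras of real rank zero and stable rank one [Z]. Work on the pure case is announced in [SV].

**Corollary 7.3.** *Let $A$ be unital, nowhere scattered and of stable rank one. Then $U_{n-1}(A)\to U_n(A)$ is a weak homotopy equivalence for every $n\ge2$.*

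*Proof.* Let $L_n$ be the open set of columns $x\in A^n$ with $x^*x$ invertible. A map $S^k\to L_n$ extends to a map from the disc $D^{k+1}$ into $A^n$. This extension is an element of $M(1,1_n)$ in $C(D^{k+1},A\otimes\mathcal K)$.

Since $n\ge2$, the ideal $J(1,1_n)$ is the whole algebra. By Proposition 3.2 with $\varepsilon=1/2$, the extension is a uniform limit of maps into $L_n$. As $L_n$ is open, the original map is null-homotopic in $L_n$.

So $L_n$ is weakly contractible, and so is its deformation retract $\Sigma_n=\{x:x^*x=1\}$. The result follows from the long exact sequence of the standard fibre bundle $U_{n-1}(A)\to U_n(A)\to\Sigma_n$ given by the last column. ∎
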